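\documentclass[12pt]{article}
\usepackage[a4paper,width=160mm,top=30mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rational}{\mathbb{Q}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\Natural}{\mathbb{N}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\slack}{slack}

\title{Simple Extensions on Which\\ Every Pivot Rule Is Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every simple rational polytope is a projection of a simple polytope of polynomial size on which the simplex algorithm takes polynomially many steps, whichever pivot rule is used. The extension is computed in polynomial time from the inequalities and a bound on the encoding size of the objective function, without knowing that function. For every objective within the bound that has a unique optimum, \emph{all} monotone paths starting at the better end of one fixed edge are short.
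\end{abstract}

\section{Introduction}

A path in the graph of a polytope is \emph{monotone} if a given linear objective function increases strictly along it. The simplex algorithm follows such a path, and a \emph{pivot rule} tells it which improving edge to take next. Klee and Minty~\cite{KM} showed that Dantzig's rule can take exponentially many steps, and superpolynomial lower bounds are now known for essentially all classical rules (see, e.g.,~\cite{AZ,FHZ,Black}). A polynomial rule for all polytopes would require their diameters to be polynomially bounded. Santos~\cite{Santos} refuted the bound conjectured by Hirsch, and in 2026 OpenAI reported polytopes whose diameters are superpolynomial in their numbers of facets (see~\cite{CW}). In the same year OpenAI gave a strongly polynomial algorithm for linear programming, which Li, Tang, and Fang~\cite{LTF} have since accelerated. It is not a simplex algorithm.

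One does not have to run the simplex algorithm on the given polytope $P$. Any \emph{extension} of $P$, i.e., any polytope $Q$ with an affine map $\pi$ such that $\pi(Q)=P$, serves the same purpose. Following a question of Kaibel and Walter~\cite{KW}, Kaibel and Kukharenko~\cite{KK} constructed simple extensions with linear diameters, the \emph{rock extensions}. They proposed to look for a pivot rule that is polynomial on such polytopes. Black and Steiner~\cite{BS} showed that a short path from the top of a rock extension to any given vertex can be computed efficiently. This yields one particular pivot rule, for a modified objective function, which first solves the linear program by other means and then steers towards the solution. Other positive results also depart from the classical setting. Kelner and Spielman~\cite{KS} apply the shadow vertex rule to a sequence of randomly perturbed auxiliary programs, and the short walks of Natura~\cite{Natura} use circuits instead of edges.

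Our main contribution (see Theorem~\ref{th:main}) is that for a suitable extension the choice of the pivot rule does not matter. Given a simple polytope $P=\{x \mid Ax\le b\}$ and a number $B$, we construct in polynomial time a simple extension $Q$ with a distinguished edge. For every integral objective $c$ with entries of absolute value at most $2^B$ and a unique optimum on $P$, every path that starts at the better end of this edge and is monotone for the \emph{unmodified} objective $c^\top\pi(\cdot)$ has polynomial length. Hence Dantzig's rule, Bland's rule, steepest edge, random edge, and even an adversary who picks the worst improving edge all finish in polynomially many steps. With standard preprocessing the result covers all bounded feasible regions and all rational objectives, and the number of steps is then polynomial in the encoding size of $A$ alone (Corollary~\ref{cor:lp}).

We remark that the starting point has to be prescribed, since long monotone paths of $P$ lift to every extension (Proposition~\ref{prop:lift}). A small diameter is also not enough: by Proposition~\ref{prop:rock}, the failure of the polynomial Hirsch conjecture implies a negative answer to the question in~\cite{KK} whether some pivot rule is polynomial on all simple polytopes with linear diameters. Our theorem is a structural one and does not provide an independent algorithm for linear programming. The construction uses the existence of a polynomial time algorithm, which it turns into inequalities. None of our proofs relies on the results from 2026 mentioned above.

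The walk in $Q$ reads off the digits of $c$, computes the optimal basis from them, and crosses the interior of $P$ along one long edge. Several of the ingredients are known. The digits are read by a deformed cube~\cite{KM,AZ} that folds the objective repeatedly, similarly to the construction of Ben-Tal and Nemirovski~\cite{BTN}. Evaluating Boolean circuits by linear programs goes back to Dobkin, Lipton, and Reiss~\cite{DLR} (see also~\cite{ABTW}). \emph{Specific} pivot rules have been made to carry out computations in order to prove hardness results~\cite{APR,DS,FS}. Adding one variable at a time is familiar from Borgwardt's algorithm~\cite{Borgwardt}, and choosing a vertex of $P$ within a tiny cluster before traversing a long edge is the idea behind rock extensions. What is new are two devices that work against all pivot rules. The first leaves only one improving edge at each step of the computation. The second switches the computation off again in few steps, which allows $Q$ to project exactly onto~$P$.

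Section~\ref{sec:main} states the theorem. Section~\ref{sec:incr} describes the first device, and Section~\ref{sec:core} the linear program to which we apply it. In Section~\ref{sec:ext} we add the second device and bound the lengths of the monotone paths. Section~\ref{sec:enc} deals with simplicity and encoding sizes, and Section~\ref{sec:alg} with general linear programs.

\section{Extensions without long monotone paths}\label{sec:main}

We write $A_i$ for the $i$-th row of a matrix $A$, $A_I$ for the rows indexed by $I$, and $\langle\cdot\rangle$ for encoding sizes. All linear programs are maximization problems. A vertex of a system of inequalities in $\Real^k$ is \emph{non-degenerate} if exactly $k$ inequalities are tight at it. Each edge at such a vertex is obtained by \emph{releasing} one of them and keeping the others tight. The objective vector is a unique linear combination of the tight rows, whose coefficients we call \emph{multipliers}. Releasing an inequality is improving if and only if its multiplier is negative. Two non-degenerate vertices that share $k-1$ tight inequalities are adjacent.

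\begin{definition}
A system $Ax\le b$ with $A\in\Integer^{m\times d}$, $b\in\Rational^m$, and $d\ge1$ is \textbf{simple} if it defines a non-empty polytope $P$ and all its vertices are non-degenerate. For $B\in\Natural$, a vector $c\in\Integer^d$ is \textbf{$B$-admissible} if $\|c\|_\infty\le2^B$ and $c^\top x$ has a unique maximizer over $P$. A path in the graph of an extension $(Q,\pi)$ of $P$ is \textbf{$c$-monotone} if $c^\top\pi(\cdot)$ increases strictly along it.
\end{definition}

Every irredundant description of a full-dimensional simple polytope is a simple system.

\begin{theorem}\label{th:main}
Given $B\in\Natural$ and a simple system $Ax\le b$ of $m$ inequalities defining a polytope $P$, one can compute, in time polynomial in $\langle A,b\rangle$ and $B$, a simple extension $(Q,\pi)$ of $P$ and two adjacent vertices $q^+,q^-$ of $Q$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
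\item $Q$ has dimension $2D+2$ and at most $8D+2m$ facets, where $D$ is bounded by a polynomial in $\langle A\rangle$ and $B$.
\item For every $B$-admissible $c$ the values $c^\top\pi(q^+)$ and $c^\top\pi(q^-)$ differ, and every $c$-monotone path that starts at the better of the two vertices has at most $2D^2$ edges.
\end{enumerate}
\end{theorem}

A $c$-monotone path that cannot be continued ends at a preimage of the optimal vertex of $P$. Before turning to the proof we justify the two remarks from the introduction.

\begin{proposition}\label{prop:lift}
If $P$ has a $c$-monotone path with $k$ edges, then every extension of $P$ has one with at least $k$ edges.
\end{proposition}
\begin{proof}
Let $[x,x']$ be an improving edge of $P$, and let $q$ be a vertex of the extension with $\pi(q)=x$. The preimage of $[x,x']$ is a face. It contains a $c$-monotone path from $q$ to one of its optimal vertices, which is a preimage of $x'$. We concatenate these paths.
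\end{proof}

Let $\Delta(d,m)$ be the largest diameter of a $d$-dimensional polytope with $m$ facets.

\begin{proposition}\label{prop:rock}
For $m>d\ge2$ there are a simple $(d+1)$-dimensional polytope with $m+1$ facets and diameter at most $2(m-d)$, a linear objective function on it, and a vertex from which every monotone path to the optimum has at least $\Delta(d,m)$ edges.
\end{proposition}
\begin{proof}
It is well known that $\Delta(d,m)$ is attained by a simple polytope $P$. A small perturbation puts its facet hyperplanes into general position without changing its graph. By \cite[Corollary~2.8]{KK}, $P$ then has a simple rock extension in $\Real^d\times\Real_{\ge0}$ with the stated parameters, and $P\times\{0\}$ is a facet of it. Let $x,x'$ be vertices of $P$ at distance $\Delta(d,m)$, and let $x'$ be the unique maximizer of $c$. For the objective $(c,-C)$ with large $C$, the vertices of $P\times\{0\}$ are better than all others. Hence no monotone path from $(x,0)$ leaves that facet.
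\end{proof}

\section{Incremental linear programs}\label{sec:incr}

We consider linear programs that can be solved by admitting the variables one after another, in such a way that each variable makes one more inequality tight.

\begin{definition}\label{def:incr}
A linear program $\max\{f^\top z\mid Cz\le h\}$ in variables $z_1,\dots,z_D$ with $h>0$ is \textbf{incremental} if there are rows $k_1,\dots,k_D$ and feasible points $z^1,\dots,z^D$ such that for every $t\in[D]$:
\begin{enumerate}[label=(\roman*)]
\item $z^t_j=0$ for all $j>t$, and the rows tight at $z^t$ are exactly $k_1,\dots,k_t$;
\item restricted to the first $t$ columns, these rows form a non-singular matrix, and $(f_1,\dots,f_t)$ is a combination of them with positive coefficients.
\end{enumerate}
\end{definition}

The rows $k_t$ and the signs of the numbers $z^t_t$ depend on $f$. Nevertheless, inequalities that refer to neither can force the simplex algorithm to visit $z^1,\dots,z^D$. We introduce \emph{heights} $a_1,\dots,a_D$ and one more variable $\nu$. For numbers $H,K>0$ we define linear functions
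\[
W_{D+1}:=\nu,\qquad W_t:=a_t+KW_{t+1}\quad(t\in[D])
\]
and impose
\begin{equation}\label{eq:walls}
\nu\ge0,\qquad -1\le a_t\le H,\qquad \pm z_t\le W_t\qquad(t\in[D]).
\end{equation}
The last two inequalities are the \emph{walls of index $t$}.

\begin{lemma}\label{lem:walls}
Let $\max\{f^\top z\mid Cz\le h\}$ be incremental, let $H>\max_t\|z^t\|_\infty$, and fix any vector $\ell$ and any number $\varphi$. Consider the objective $f^\top z+\delta\sum_ta_t+\varphi\nu$ on the polyhedron defined by $Cz\le h+\nu\ell$ and~\eqref{eq:walls}. If $\delta>0$ is small enough, and $K$ is large enough in terms of $\delta$, then there is a path with $2D$ edges from the origin to the point $z=z^D$, $a=(H,\dots,H)$, $\nu=0$ with the following properties. All its vertices are non-degenerate, and at each of them except the last, the next edge of the path is the only improving edge.
\end{lemma}
\begin{proof}
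Put $z^0:=0$. At $z^{t-1}$ the rows $k_1,\dots,k_{t-1}$ are tight and $k_t$ is not, so (ii) gives $f^\top z^t>f^\top z^{t-1}$. Moreover $z^t_t\ne0$, since otherwise $z^t$ and $z^{t-1}$ would solve the same non-singular system. We define two points with $\nu=0$, $a_i=H$ for $i<t$, and $a_j=0$ for $j>t$:
\[
q_t:\quad z=z^{t-1},\ a_t=0;\qquad\qquad q'_t:\quad z=z^t,\ a_t=|z^t_t|.
\]
Let $q_{D+1}$ be the end point named in the lemma. At both $q_t$ and $q_t'$ the inequalities $\nu\ge0$, $a_i\le H$ for $i<t$, the rows $k_1,\dots,k_{t-1}$, and all walls of index $j>t$ are tight. In addition, both walls of index $t$ are tight at $q_t$ (for $t\le D$), whereas $k_t$ and one wall of index $t$ are tight at $q'_t$. All other inequalities are strict; note that $W_i\ge H>|z_i|$ for $i<t$. In each case we have $2D+1$ tight inequalities, and they determine the point. Thus $q_1,q_1',q_2,\dots,q_{D+1}$ is a path of non-degenerate vertices. We examine the edges at $q_t$ and $q_t'$ for $t\le D$.

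Releasing $a_i\le H$ changes the objective at rate $-\delta$. Releasing a row $k_i$ decreases $f^\top z$ by (ii) and changes no height other than $a_t=|z_t|$. This is not improving if $\delta$ is small.

Next we release a wall of index $j>t$, or we release $\nu\ge0$, in which case we put $j:=D+1$. Let $W_j$ grow at rate one. Then $W_i$ stays zero for all other $i>t$, and the rates of $z$ and $W_t$ do not depend on $K$. The heights $a_i$ with $i<t$ are constant, and
\[
\sum_{i=t}^Da_i=W_t-(K-1)\sum_{i=t+1}^DW_i-KW_{D+1}.
\]
So the objective changes at rate $-\delta K$ plus a term independent of $K$. This is negative for large $K$.

It remains to release a wall of index $t$, with $a_t$ growing at rate one. At $q_t$ the two possible rates are $\delta\pm f^\top(z^t-z^{t-1})/|z^t_t|$. For small $\delta$ only the edge to $q'_t$ is improving. At $q'_t$ the rate is $\delta$, and the edge leads to $q_{t+1}$.
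\end{proof}

\section{Finding the optimal basis with inequalities}\label{sec:core}

From now on we fix $B$ and a simple system $Ax\le b$, and we say \emph{admissible} for $B$-admissible. After translating an interior point of $P$ to the origin we have $b>0$. For an admissible $c$ let $w$ be the optimal vertex of $P$ and $I$ its basis. As $w$ is the unique optimum, $c^\top$ is a combination of the rows of $A_I$ with \emph{positive} coefficients.

In this section we construct one system of inequalities that is incremental for a family of objectives indexed by the admissible vectors $c$, and whose last point lies close to $w$. We need the following result.

\begin{lemma}[Frank and Tardos~\cite{FT}]\label{lem:ft}
Given $x\in\Rational^k$ and $N\in\Natural$, one can compute in polynomial time $\bar x\in\Integer^k$ with $\|\bar x\|_\infty\le2^{4k^3}N^{k(k+2)}$ and $\sign(\bar x^\top z)=\sign(x^\top z)$ for all $z\in\Integer^k$ with $\|z\|_1<N$.
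\end{lemma}

Let $U$ be the maximum of $2^B$ and the absolute values of the entries of $A$. Put $\Gamma:=(d^2U)^d+2$ and $g_k:=(\Gamma^k,\Gamma^{2k},\dots,\Gamma^{dk})^\top$ for $k\in[d]$.

\begin{lemma}\label{lem:generic}
If $Y\in\Integer^{k\times d}$ has rank $k$ and entries of absolute value at most $U$, then $Y\cdot(g_1,\dots,g_k)$ is non-singular.
\end{lemma}
\begin{proof}
We view the determinant as a polynomial in $\Gamma$ and apply the Cauchy--Binet formula. A basis $j_1<\dots<j_k$ of the columns of $Y$ contributes a polynomial of degree $\sum_ii\,j_i$. The basis chosen greedily from the right is componentwise at least as large as every other one, so its leading term is not cancelled. The coefficients are integers of absolute value at most $(d^2U)^d$. By Cauchy's bound on roots, our value of $\Gamma$ is not a root.
\end{proof}

In particular, $g_1,\dots,g_d$ is a basis of $\Real^d$, and $c^\top g_1\ne0$ for all admissible $c$.

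\begin{lemma}\label{lem:order}
For admissible $c$ there is an ordering $i_1,\dots,i_d$ of $I$ such that for every $k\in[d]$ there are $\mu_1,\dots,\mu_k>0$ with
\begin{equation}\label{eq:order}
c^\top g_j=\sum_{l=1}^k\mu_lA_{i_l}g_j\qquad\text{for all }j\le k.
\end{equation}
It can be computed in polynomial time from $A$, $I$, and any positive rational multiple of~$c$.
\end{lemma}
\begin{proof}
We construct sets $I=I_d\supset\dots\supset I_1$ with $|I_k|=k$ such that a positive combination of the rows in $I_k$ agrees with $c^\top$ on $g_1,\dots,g_k$. Suppose $I_{k+1}$ has been found. Its $k+1$ positive coefficients satisfy the $k$ equations for $g_1,\dots,g_k$. We move them along a line of solutions until the first coefficient vanishes.

Assume that the support is now contained in a set $S\subseteq I$ with $|S|=k-1$. The matrix $Y$ with rows $c^\top$ and $A_S$ has rank $k$, since $c^\top$ is not spanned by a proper subset of the rows of $A_I$. But the rows of $Y\cdot(g_1,\dots,g_k)$ are dependent, contradicting Lemma~\ref{lem:generic}. Hence the support has size $k$, and we take it as $I_k$.
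\end{proof}

Next we encode $c$ by signs. Put
\[
\sigma:=\sign(c^\top g_1),\qquad s:=|c^\top g_1|,\qquad \Lambda:=2^B\|g_1\|_1,\qquad R:=2^{B+1},
\]
so that $s$ is an integer with $1\le s\le\Lambda$. Let $T$ be the least integer with $R\,2^{1-T}\le1/(4\Lambda^2)$, and put $\kappa:=2^{-T}/(2\Lambda)$. For $j\in[d]$ we define
\[
\rho_{j,1}:=c_j/s+\kappa,\qquad \rho_{j,t+1}:=|\rho_{j,t}|-R\,2^{-t}\quad(1\le t<T),\qquad \sigma_{j,t}:=\sign(\rho_{j,t}).
\]

\begin{lemma}\label{lem:circuit}
For admissible $c$ none of the $\rho_{j,t}$ is zero. One can construct in polynomial time a circuit of NAND gates, of size polynomial in $\langle A\rangle$ and $B$, with inputs indexed by $[d]\times[T]$ and output gates $o(i,k)$ for $i\in[m]$, $k\in[d]$, such that the following holds for every admissible $c$. If exactly the inputs $(j,t)$ with $\sigma_{j,t}=1$ are true, then exactly the outputs $o(i_k,k)$, $k\in[d]$, are true, for an ordering as in Lemma~\ref{lem:order}.
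\end{lemma}
\begin{proof}
The number $2^Ts\rho_{j,t}$ differs from $\pm s/(2\Lambda)$ by an integer, so it is not zero. By induction $|\rho_{j,t}|\le R\,2^{1-t}$. Evaluating the recursion $\rho_{j,t}=\sigma_{j,t}(\rho_{j,t+1}+R\,2^{-t})$ with $\rho_{j,T}$ replaced by zero thus determines $c_j/s$ from the signs up to an error of $1/(4\Lambda^2)$. Since $s\le\Lambda$, continued fractions recover $c_j/s$ exactly in polynomial time \cite[Chapter~6]{Schrijver}.

Let $\bar b$ be obtained from $b$ by Lemma~\ref{lem:ft}, with an $N$ of size polynomial in $\langle A\rangle$ that exceeds $d+1$ times the absolute value of every subdeterminant of $A$. By Cramer's rule the slacks of all basic solutions have the same signs for $b$ and for $\bar b$. Hence $I$ is also the unique optimal basis for $c/s$ over $Ax\le\bar b$, and it can be found by any polynomial time algorithm for linear programming \cite[Chapter~13]{Schrijver}. Together with Lemma~\ref{lem:order} this computes the outputs from the signs in time polynomial in $\langle A\rangle$ and $B$. The standard simulation of algorithms by circuits \cite[Chapter~6]{AB} completes the proof.
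\end{proof}

The construction uses ten positive parameters, which we fix in the order
\begin{equation}\label{eq:params}
H,\quad M,\quad\gamma,\quad\epsilon,\quad\alpha,\quad\eta,\quad L,\quad\delta,\quad K,\quad\omega.
\end{equation}
Each Latin one is taken sufficiently large and each Greek one sufficiently small in terms of the data and its predecessors. The constant in a term like $O(\eta)$ may depend only on the data and on the predecessors of the parameter shown. Since there are finitely many admissible $c$, one choice serves all of them. Explicit values are given in Section~\ref{sec:enc}.

Number the nodes (inputs and gates) of the circuit $1,\dots,n$ in topological order. The vector $z$ consists of the following $D:=dT+n+d+1$ variables, in this order: \emph{probes} $\tau_{j,t}$ for $(j,t)\in[d]\times[T]$, ordered lexicographically, \emph{node variables} $v_1,\dots,v_n$, the coordinates $u_1,\dots,u_d$ of a point $u:=\sum_ku_kg_k$, and a variable $\lambda$. With $\tau_{j,T+1}:=0$ and
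\[
\psi_i(v):=M^{d+1}-\sum_{k=1}^d(M^{d+1}-M^k)(v_{o(i,k)}-1),
\]
the \emph{core system} is
\begin{align}
\pm\tau_{j,t}&\le1+\tfrac14\tau_{j,t+1}&&\text{for all }(j,t),\label{eq:probe}\\
v_p\le2,\qquad v_p&\le2+\tau_{j,t}&&\text{if $p$ is the input }(j,t),\label{eq:input}\\
v_p\le2,\qquad v_p&\le9-2v_{p'}-2v_{p''}&&\text{if $p$ is a gate reading }p',p'',\label{eq:gate}\\
A_iu&\le(1-\gamma)b_i\lambda+\eta\,\psi_i(v)&&\text{for all }i\in[m],\label{eq:guide}\\
|\tau_{j,t}|\le2,\qquad|v_p|&\le3,\qquad|\lambda|\le1&&\text{for all }(j,t)\text{ and }p.\label{eq:box}
\end{align}
We call the inequalities~\eqref{eq:guide} \emph{guides}. The core system does not depend on $c$, and neither does the linear function
\[
F(z):=\sum_{j=1}^d\Big(\kappa\,\tau_{j,1}-\sum_{t=2}^TR\,8^{1-t}\tau_{j,t}\Big)+\sum_{p=1}^n\alpha^pv_p.
\]

\begin{proposition}\label{prop:core}
For every admissible $c$, the core system with the objective
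\begin{equation}\label{eq:f}
f^\top z:=c^\top u+\epsilon\sum_{j=1}^dc_j\tau_{j,1}+\epsilon sF(z)
\end{equation}
is incremental, with $\|z^t\|_\infty<H$ for all $t$. The rows tight at $z^D$ are one row from each of the pairs \eqref{eq:probe}--\eqref{eq:gate}, the guides with $i\in I$, and $\lambda\le1$.
\end{proposition}
\begin{proof}
Evaluate the circuit on the signs belonging to $c$. We \emph{select} one row for each variable. For $\tau_{j,t}$ it is the row of~\eqref{eq:probe} with sign $\sigma_{j,t}$. For $v_p$ it is $v_p\le2$ if node $p$ is true, and the other row of its pair otherwise. For $u_k$ it is guide $i_k$, and for $\lambda$ it is $\lambda\le1$. These are the rows $k_1,\dots,k_D$. We use the following statement, which is proved afterwards.

\begin{claim}\label{cl:mult}
Let $k\le dT+n$. The rows selected for $z_1,\dots,z_k$, restricted to the first $k$ columns, form a non-singular matrix. Every vector $(f_1,\dots,f_k)+O(\eta)$ is a combination of them with positive coefficients.
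\end{claim}

The claim gives condition (ii) of Definition~\ref{def:incr} as long as only probes and node variables are admitted. Once $u_1,\dots,u_k$ are admitted, their columns meet only the guides $i_1,\dots,i_k$. This block is non-singular by Lemma~\ref{lem:generic}, and by~\eqref{eq:order} the guides get positive coefficients that do not depend on $\eta$. They contribute $O(\eta)$ to the columns of the node variables, so the claim applies to the other rows. Finally, the column of $\lambda$ gives the row $\lambda\le1$ the coefficient $(1-\gamma)\sum_l\mu_lb_{i_l}>0$.

For condition (i) we set the variables not yet admitted to zero and solve the selected rows of the others with equality. The origin satisfies all inequalities strictly. By downward induction on $t$, each admitted probe satisfies $\sigma_{j,t}\tau_{j,t}\in[\frac23,\frac43]$, so its other row is strict. An admitted input has $v_p=2$ if it is true and $v_p\in[\frac23,\frac43]$ if it is false. For an admitted gate, $9-2v_{p'}-2v_{p''}$ equals $1$ if $p'$ and $p''$ are both true, and it is at least $\frac73$ otherwise. Inductively, true gates have $v_p=2$, false gates have $v_p=1$, and the rows that were not selected are strict. The rows of probes and nodes not yet admitted are strict as well, because $|\tau_{j,t}|\le\frac43$ and $v_p\le2$ throughout.

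For each $i$ at most one $v_{o(i,k)}$ equals $2$, while the others lie in $\{0,1\}$. Hence $\psi_i(v)>0$, and the guides are strict while $u=0$ and $\lambda=0$. Once all nodes are admitted, we have $\psi_{i_k}(v)=M^k$, and $\psi_i(v)=M^{d+1}$ for $i\notin I$. After admitting $u_1,\dots,u_k$, the point $u$ solves $A_{i_l}u=\eta M^l$ for $l\le k$. So every $|A_iu|$ is at most $\eta M^k$ times a constant depending on the data, and the remaining guides are strict because $M$ is large. After admitting $\lambda=1$ we have $u=(1-\gamma)w+O(\eta)$, and the guides with $i\notin I$ are strict because $A_iw<b_i$. Apart from $\lambda\le1$ at $z^D$, the inequalities~\eqref{eq:box} are always strict. In all cases $u\in P$, which gives the bound $H$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:mult}]
The rows of the probes involve no node variables, and both diagonal blocks are triangular with diagonal entries $\pm1$. So the matrix is non-singular. As it does not depend on $\eta$, it suffices to treat the vector $(f_1,\dots,f_k)$ itself. Let $\mu_{j,t}$ and $\mu_p$ be the coefficients of the rows.

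The column of $v_p$ expresses $\mu_p$ as $\epsilon s\alpha^p$ minus a combination of the $\mu_{p'}$, $p'>p$, with coefficients in $\{0,2,4\}$. By downward induction $\mu_p=\epsilon s\alpha^p(1+O(\alpha))>0$. The columns of the probes then give
\[
\sigma_{j,1}\mu_{j,1}=\epsilon s\big(\rho_{j,1}+O(\alpha)\big),\qquad
\sigma_{j,t+1}\mu_{j,t+1}=\tfrac14\mu_{j,t}-\epsilon s\big(R\,8^{-t}+O(\alpha)\big).
\]
By induction $\mu_{j,t}=\epsilon s\big(4^{1-t}|\rho_{j,t}|+O(\alpha)\big)$, which is positive by Lemma~\ref{lem:circuit}.
\end{proof}

\section{The extension}\label{sec:ext}

Two things are still missing. First, the objective has to be $c^\top\pi(\cdot)$ for a fixed map $\pi$, whereas~\eqref{eq:f} involves $s=|c^\top g_1|$. For this we add a \emph{carrier} variable $y$ with
\begin{equation}\label{eq:carrier}
\pm y\le X+F(z)+\delta\sum_{t=1}^Da_t,\qquad\text{where }X:=8d(R+1)+12n,
\end{equation}
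and we define
\[
\pi(z,y,a,\nu):=u+\epsilon\,(\tau_{1,1},\dots,\tau_{d,1})^\top+\epsilon\,y\,g_1.
\]
Within the bounds~\eqref{eq:box} we have $|F(z)|\le X/4$. Hence, for $-1\le a_t\le H$, the right-hand side of~\eqref{eq:carrier} lies in $[X/2,3X/2]$.

Second, the walk has to reach the facets of $P$ through $w$. Each time it reaches one of them, the multipliers of the probes and node variables change in a way we do not control, and the deformed cube~\eqref{eq:probe} has exponentially long monotone paths. Therefore we first move the inequalities of the computation out of the way, in reverse order. This is the purpose of $\nu$.

We form \emph{groups} of inequalities and number them $1,\dots,E$ as follows. First come the pairs \eqref{eq:probe}--\eqref{eq:gate}, in the \emph{reverse} of the order of their variables in $z$. Then comes the pair~\eqref{eq:carrier}, and then the $m$ guides, each as a group of its own. We add the \emph{lift} $L^{-e}\nu$ to the right-hand side of every inequality in group $e$. Let $Q_0\subseteq\Real^{2D+2}$ be defined by the lifted groups, by \eqref{eq:walls} and~\eqref{eq:box}, and by
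\begin{equation}\label{eq:rest}
|y|\le2X,\qquad\nu\le L^{E+1},\qquad A\,\pi(z,y,a,\nu)\le b.
\end{equation}
These are at most $8D+2m$ inequalities.

\begin{lemma}\label{lem:proj}
$Q_0$ is a polytope with $\pi(Q_0)=P$.
\end{lemma}
\begin{proof}
We have $\pi(Q_0)\subseteq P$ by~\eqref{eq:rest}. All variables except $u_1,\dots,u_d$ are bounded explicitly, and therefore $u$ is bounded too. Given $x\in P$, put $u:=x$ and $\nu:=L^{E+1}$, and set all other variables to zero. Then all lifts and all $W_t$ are at least $L$. So this preimage of $x$ lies in $Q_0$ as soon as $L$ exceeds all $b_i$ and the absolute values of the coordinates of all points of $P$ in the basis $g_1,\dots,g_d$.
\end{proof}

Let $q^\pm$ be the points with $y=\pm X$ and all other variables zero. They are adjacent non-degenerate vertices of $Q_0$ with $\pi(q^\pm)=\pm\epsilon Xg_1$. For admissible $c$ the better one is $q^\sigma$.

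\begin{theorem}\label{th:paths}
Let $c$ be admissible. Every $c$-monotone path in $Q_0$ that starts at $q^\sigma$ visits only non-degenerate vertices and has at most $2D^2$ edges.
\end{theorem}
\begin{proof}
Consider the face of $Q_0$ on which the carrier inequality with sign $\sigma$ is tight. After eliminating $y$, the objective on this face is, up to a constant,
\[
f^\top z+\epsilon s\delta\sum_ta_t+\epsilon sL^{-e}\nu,
\]
where $f$ is as in~\eqref{eq:f} and $e$ is the group of the carrier. Thus Lemma~\ref{lem:walls} applies by Proposition~\ref{prop:core}. Along the path that it provides, the second carrier inequality and the inequalities~\eqref{eq:rest} are strict. Indeed, the guides give $A_i\pi\le(1-\gamma)b_i+O(\epsilon)+O(\eta)<b_i$. Each vertex of the path has one further edge in $Q_0$, which releases the carrier inequality and changes the objective at rate $-\epsilon s$. So the first $2D$ steps are forced. We call the vertex that they reach the vertex \emph{of level $0$}.

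At this vertex exactly $D$ groups $e_1<\dots<e_D$ contain a tight inequality, namely all groups except the guides with $i\notin I$. Let $\mathrm{old}_r$ be the tight inequality of group $e_r$. According to whether this group belongs to $v_p$, to $\tau_{j,t}$, to $y$, or is guide $i$, let $\mathrm{new}_r$ be the inequality
\[
v_p\le3,\qquad\sigma_{j,t}\tau_{j,t}\le2,\qquad\sigma y\le2X,\qquad\text{or}\qquad A_i\pi\le b_i.
\]
For $0\le r\le D$ the \emph{$r$-idle} variables are the heights and those among the probes, node variables, and carrier that belong to the groups $e_1,\dots,e_r$. An \emph{$r$-frame} is a set consisting of
\begin{itemize}
\item the inequalities $\mathrm{old}_{r+1},\dots,\mathrm{old}_D$ and $\lambda\le1$,
\item the inequalities $A_i\pi\le b_i$ for the guides $i$ among the groups $e_1,\dots,e_r$, and
\item one of the two constant bounds of each $r$-idle variable.
\end{itemize}
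A frame has $2D+1$ elements. For given $\nu$, requiring them to be tight determines all other variables: first $\lambda$ and the idle ones, then the other probes, the other node variables, $y$, and finally $u$. So a frame defines a line parametrized by $\nu$, and on all of $\Real^{2D+2}$ we have a unique representation
\begin{equation}\label{eq:expand}
c^\top\pi=\text{const}-\sum_{k\in\text{frame}}\mu_k\slack_k+\varphi\nu,\qquad\text{with}\quad\varphi=\sum_{r'>r}\mu_{\mathrm{old}_{r'}}L^{-e_{r'}}.
\end{equation}
Here the $\mu_k$ are the multipliers with respect to the variables other than $\nu$. They do not depend on $L$. We use two statements, which are proved afterwards.

\begin{claim}\label{cl:primal}
Let $r\in[D]$, let $\Phi$ be an $(r-1)$-frame, and put $\xi:=L^{-e_r}\nu$. Along the line of $\Phi$ the slack of $\mathrm{new}_r$ has derivative $-1+O(1/L)$ with respect to $\xi$. The point where it vanishes is a non-degenerate vertex of $Q_0$.
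\end{claim}

\begin{claim}\label{cl:dual}
In an $r$-frame with $r<D$, every inequality other than the bounds of the idle variables has a positive multiplier, which does not depend on $L$, $\delta$, or $K$.
\end{claim}

We call the vertices of Claim~\ref{cl:primal} the vertices \emph{of level $r$}. At a vertex of level $D$ we have $A_I\pi=b_I$. It is a preimage of $w$ and has no improving edge. At the vertex of level $0$ the tight inequalities are a $0$-frame and $\nu\ge0$. All multipliers of this frame are positive, those of $a_t\le H$ being $\epsilon s\delta$. So the only improving edge releases $\nu\ge0$, and it leads to level $1$.

Now let $1\le r<D$. The inequalities tight at a vertex of level $r$ can be written both as $\Phi\cup\{\mathrm{new}_r\}$ with an $(r-1)$-frame $\Phi$ and as $\Phi'\cup\{\mathrm{old}_r\}$ with an $r$-frame $\Phi'$. There are four kinds of edges.
\begin{enumerate}[label=(\alph*)]
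\item Releasing $\mathrm{old}_r$ leads to the vertex of level $r+1$ given by $\Phi'\cup\{\mathrm{new}_{r+1}\}$.
\item Releasing the bound of an $(r-1)$-idle variable leads to the vertex of level $r$ at which this variable is at its other bound. We call such a step a \emph{flip}.
\item Releasing $\mathrm{new}_r$ moves along the line of $\Phi$, with $\nu$ decreasing by Claim~\ref{cl:primal}. By Claim~\ref{cl:dual} we have $\varphi>0$ in~\eqref{eq:expand} for $\Phi$, so this edge is not improving.
\item Let any other tight inequality $k$ be released, with its slack growing at rate one. For fixed $\xi$, with the rest of $\Phi$ tight, this would change the slack of $\mathrm{new}_r$ at a rate bounded independently of $L$. Since $\mathrm{new}_r$ stays tight, Claim~\ref{cl:primal} shows that the rate of $\xi$ is bounded too, so the rate of $\nu$ is $O(L^{e_r})$. In~\eqref{eq:expand} for $\Phi'$ we have $\varphi=O(L^{-e_r-1})$. Hence the objective changes at rate $-\mu_k+O(1/L)$, which is negative by Claim~\ref{cl:dual}.
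\end{enumerate}
Thus a monotone path can only flip or advance one level. At all vertices of level $r$ the tight rows are the same, up to the signs of the rows that bound idle variables. A flip therefore reverses the sign of one multiplier at the vertex and leaves the others unchanged. Consequently each of the at most $2D-2$ idle variables is flipped at most once per level. Altogether the path has at most $2D+D+(D-1)(2D-2)\le2D^2$ edges.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:primal}]
The lift of group $e_r$ is $\xi$, and the lifts of the later groups are $O(\xi/L)$. We first replace the latter by zero. We show that the slack of $\mathrm{new}_r$ then equals $\xi_r-\xi$, where $\xi_r$ lies between two positive constants. We also show that at $\xi=\xi_r$ the following inequalities, unless they belong to $\Phi\cup\{\mathrm{new}_r\}$, have slack at least a positive constant: those of the groups $e\ge e_r$, the constant bounds on the variables other than $\nu$, and $A\pi\le b$. Here constants do not depend on $L$, $\delta$, or $K$.

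\emph{Node variables.} They are all idle unless group $e_r$ belongs to some $v_p$. In that case all probes and $v_1,\dots,v_{p-1}$ have the same values as at level $0$, and $v_p$ exceeds its value at level $0$ by $\xi$. Hence $\xi_r\in[1,\frac73]$. The rows of $v_1,\dots,v_p$ that were not selected keep their slacks.

\emph{Probes.} A probe that is not idle satisfies $\sigma_{j,t}\tau_{j,t}=1+\frac14\tau_{j,t+1}$, with $\xi$ added if its group is $e_r$. By downward induction $|\tau_{j,t+1}|\le2$, so $1+\frac14\tau_{j,t+1}\in[\frac12,\frac32]$. If the group is $e_r$, we get $\xi_r\in[\frac12,\frac32]$. Otherwise $|\tau_{j,t}|\le\frac32$. In both cases the opposite row has slack $2|\tau_{j,t}|\ge1$.

\emph{Carrier.} If $y$ is not idle, the same argument applies with the interval $[X/2,3X/2]$ and the bound $2X$.

\emph{Guides.} If $\Phi$ contains guide $i$, then $b_i-A_i\pi$ equals $\gamma b_i+O(\epsilon)+O(\eta)\in[\gamma b_i/2,2\gamma b_i]$, with $\xi$ subtracted if this guide is group $e_r$. In the latter case this gives the bounds on $\xi_r$. For the other $i\in I$ we have $A_i\pi=b_i$. So at $\xi=\xi_r$ both $\pi$ and $u$ equal $w+O(\gamma)$. For $i\notin I$ we have $A_iw<b_i$, and thus guide $i$ and $A_i\pi\le b_i$ both have slack at least a positive constant.

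Now we restore the lifts of the later groups. This changes the variables other than $\nu$ by $O(\xi/L)$, which gives the stated derivative. The slack of $\mathrm{new}_r$ vanishes at $\xi=\xi_r+O(1/L)$, and the inequalities checked so far remain strict. At this point $z$, $y$, and $a$ are bounded by constants, whereas the groups $e<e_r$ have lifts at least $L\xi$. So these groups are strict. We also have $1\le\nu<L^{E+1}$. Finally, $a_j\ge-1$ gives
\[
W_t\ge K^{D-t+1}-\sum_{j=0}^{D-t}K^j\ge K/2>|z_t|,
\]
so the walls are strict. Hence exactly the $2D+2$ inequalities of $\Phi\cup\{\mathrm{new}_r\}$ are tight, and they determine the point.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:dual}]
For each $i\in I$ the frame contains either guide $i$ or $A_i\pi\le b_i$, and no other of its rows involves $u$. So the multipliers $\mu_i$ of these rows are the positive coefficients in $c^\top=\sum_{i\in I}\mu_iA_i$. The multiplier of $\lambda\le1$ is the sum of $(1-\gamma)\mu_ib_i$ over the guides in the frame. There is at least one such guide because $r<D$.

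If $y$ is idle, then so are all probes and node variables, and we are done. Otherwise the frame contains none of the inequalities $A_i\pi\le b_i$, and the column of $y$ gives the carrier inequality the multiplier $\epsilon s$. Subtracting the contributions of the carrier and the guides from the objective leaves $f+O(\eta)$ in the columns of the probes and node variables. Those among them that are not idle form an initial segment of $z$, so Claim~\ref{cl:mult} completes the proof.
\end{proof}

\section{Simplicity and encoding sizes}\label{sec:enc}

It remains to make the vertices away from the monotone paths non-degenerate and to find parameters of polynomial encoding size.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Number the inequalities of $Q_0$ other than $A\pi\le b$, and add $\omega^k$ to the right-hand side of the $k$-th one. Let $Q\supseteq Q_0$ be the resulting polytope. By Lemma~\ref{lem:proj} we have $\pi(Q)=P$.

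Suppose that the rows tight at some point of $Q$ are linearly dependent, and take a minimal dependency among them. The right-hand sides satisfy the same dependency. If it involves a perturbed inequality, this is a non-trivial polynomial equation in $\omega$. There are finitely many such equations, and none holds for small $\omega$. Otherwise we have a dependency among rows of $A$ that are tight at a point of $P$, which is impossible for a simple system. Hence all vertices of $Q$ are non-degenerate, so $Q$ is simple and full-dimensional.

For small $\omega$, every non-degenerate vertex of $Q_0$ corresponds to a vertex of $Q$ with the same tight inequalities, and so with the same multipliers. Adjacencies among these vertices are preserved. Every improving edge in the proof of Theorem~\ref{th:paths} joins two such vertices. That theorem therefore holds for $Q$ and the vertices corresponding to $q^\pm$. The bound on $D=dT+n+d+1$ follows from Lemma~\ref{lem:circuit}.

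To specify the parameters, write
\[
(\zeta_1,\dots,\zeta_{10}):=(H,\,M,\,1/\gamma,\,1/\epsilon,\,1/\alpha,\,1/\eta,\,L,\,1/\delta,\,K,\,1/\omega).
\]
Form the matrix consisting of the coefficients and right-hand sides of the inequalities of $Q$, together with the objective row $c^\top\pi$. After clearing denominators, its entries are integer polynomials in $\zeta_1,\dots,\zeta_{10}$ whose degrees and encoding sizes are polynomial in $\langle A,b\rangle$ and $B$. By the Leibniz formula we can compute a polynomially bounded number $J$ with the following property. For every admissible $c$, each subdeterminant has degree less than $J$ in each $\zeta_i$, and the absolute values of its coefficients sum to at most $2^J$.

If the $\zeta_i$ are chosen successively large, as in~\eqref{eq:params}, then each non-zero subdeterminant has the sign of its lexicographically leading coefficient, with $\zeta_{10}$ most significant. The same is true for
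\[
\zeta_i:=\Omega^{J^{i-1}},\qquad\Omega:=2^{J+1},
\]
because distinct monomials then become distinct powers of $\Omega$, in the same order. By Cramer's rule these signs determine which bases are feasible, which inequalities are tight at each vertex, and the signs of all multipliers. So for these explicit values $Q$ is simple and has the required monotone paths. The proof of Lemma~\ref{lem:proj} also remains valid, since we may assume that $2^J$ exceeds the bound needed there for $L$. All $\zeta_i$ have polynomial encoding size, and therefore $Q$, $\pi$, and $q^\pm$ can be computed in polynomial time.
\end{proof}

\section{General linear programs}\label{sec:alg}

The assumptions on the polytope and on the objective can be met by standard preprocessing. The preprocessing of the polytope does not involve the objective.

\begin{corollary}\label{cor:lp}
Let $A\in\Integer^{m\times d}$ and $b\in\Integer^m$ define a non-empty polytope. One can compute in polynomial time a simple polytope $Q$, an affine map $\pi$, and an edge of $Q$ with the following property. Every $c\in\Rational^d$ can be rounded in polynomial time, using no information on $A$ and $b$ other than $\langle A\rangle$, to a vector $\tilde c$ such that the simplex algorithm for $\max\{\tilde c^\top\pi(q)\mid q\in Q\}$, started at the better end of the edge and run with an arbitrary pivot rule, stops after a number of steps polynomial in $\langle A\rangle$. Its final basis contains an optimal basis of $\max\{c^\top x\mid Ax\le b\}$.
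\end{corollary}
\begin{proof}
Add $\vartheta^i$ to $b_i$, for a small $\vartheta>0$ of polynomial encoding size. This gives a simple system all of whose feasible bases are feasible for $Ax\le b$ (see, e.g., \cite[Lemma~5.4]{KK}). The edge directions of its polytope can be scaled to integer vectors $z$ with $\|z\|_1<N$, where $N$ depends only on $\langle A\rangle$ and $\log N$ is polynomial in $\langle A\rangle$.

Given $c$, let $\bar c$ be as in Lemma~\ref{lem:ft} and put $\tilde c:=N^d\bar c+(N^{d-1},\dots,N,1)^\top$. For every edge direction $z$ we have $\tilde c^\top z\ne0$, and $\tilde c^\top z<0$ implies $c^\top z\le0$. So $\tilde c$ has a unique optimal basis for the perturbed system, and this basis is optimal for $c$ over $Ax\le b$. Moreover, $\tilde c$ is $B$-admissible for some $B$ that is polynomial in $\langle A\rangle$ and independent of $c$. We apply Theorem~\ref{th:main} to the perturbed system and this $B$. The optimal basis consists of the inequalities of the last block in~\eqref{eq:rest} that are tight at the final vertex.
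\end{proof}

For example, if $A$ has entries in $\{0,\pm1\}$, then the number of steps is polynomial in $m$ and $d$ for all right-hand sides, all objectives, and all pivot rules.

\section*{Discussion}

Three questions remain open.

Our extension serves the objectives up to a prescribed encoding size, and other objectives have to be rounded first. The proof uses this to keep the numbers $\rho_{j,t}$, among others, away from zero. We do not know whether one extension of polynomial size can serve all real objectives without rounding.

The size of $Q$ is independent of $b$, but it depends on the encoding size of $A$. Now that linear programming is known to be strongly polynomial, one may hope to replace $\langle A\rangle$ by $m$ and $d$. Our construction does not achieve this, because it evaluates Boolean rather than arithmetic circuits.

Finally, any construction with the properties of Theorem~\ref{th:main} yields a polynomial time algorithm for linear programming, and ours presupposes one. It would be very interesting to find an extension with these properties that is defined directly in terms of the geometry of $P$, as rock extensions are.

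\end{document}
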